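\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\jobs}{\mathcal{J}}
\newcommand{\machs}{\mathcal{M}}
\newcommand{\smalljobs}{\mathcal{S}}
\newcommand{\largejobs}{\mathcal{L}}
\newcommand{\hugejobs}{\mathcal{H}}
\newcommand{\rai}{\textnormal{RAI}}
\newcommand{\lrs}[1]{\textnormal{LRS}$(#1)$}

\title{Short Proofs for Interval and Rank Three Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In restricted assignment with interval restrictions, the machines are linearly ordered, each job has a size and must run on a machine from a given interval, and the makespan is to be minimized.
Maack, Pukrop, and Rodriguez Rasmussen (ESA 2022) proved that this problem has a $(2-\frac{1}{24})$-approximation.
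We give a much shorter proof of their theorem, which also lowers the ratio to $7/4$.
One shortest path computation selects the machines for the biggest jobs, and a matching and a flow complete the schedule.
Separately, we show that their second main result, the $3/2$-inapproximability of rank three scheduling, follows quickly from the hardness of planar satisfiability and Schnyder's theorem on planar graphs.
\end{abstract}

\section{Introduction}

An instance of unrelated scheduling consists of jobs $\jobs$, machines $\machs$, and a processing time $p_{ij}$ for each machine $i$ and job $j$.
One looks for a schedule $\sigma:\jobs\to\machs$ whose makespan $\max_{i}\sum_{j\in\sigma^{-1}(i)}p_{ij}$ is as small as possible.
In the special case of restricted assignment, job $j$ may only use a set $\machs(j)\neq\emptyset$ of eligible machines and has the same size $p_j$ on all of them.
For both problems, Lenstra, Shmoys, and Tardos~\cite{LST} showed that ratio $2$ is achievable in polynomial time and that every ratio below $3/2$ is NP-hard.
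We revisit two subproblems on which Maack, Pukrop, and Rodriguez Rasmussen~\cite{MPR} made progress.

\subparagraph{Interval Restrictions.}
The problem \rai{} is restricted assignment with $\machs=\{1,\dots,m\}$ where every $\machs(j)$ consists of consecutive machines.
Schwarz~\cite{Schwarz} obtained the ratio $2-2/\max_j p_j$ for integral sizes, and Wang and Sitters~\cite{WS} treated instances with two sizes.
Maack and Jansen~\cite{MJ} excluded a polynomial time approximation scheme (PTAS) unless P$=$NP, and their lower bound was raised to $9/8$ in~\cite{MPR}.
The main theorem of~\cite{MPR} is a $(2-\frac1{24})$-approximation.
We know of no other proof of a constant ratio below $2$ in polynomial time.

\subparagraph{Low Rank Scheduling.}
In \lrs{D}, each job has a size vector $s(j)$, each machine has a speed vector $v(i)$, and $p_{ij}=\sum_{k=1}^D s_k(j)v_k(i)$.
Ratios below $3/2$ were shown to be NP-hard for $D=7$ by Bhaskara et al.~\cite{BKTW} and for $D=4$ by Chen, Ye, and Zhang~\cite{CYZ}.
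For $D=3$, a PTAS was excluded in~\cite{CMYZ}, and the bound $3/2$ is the second main result of~\cite{MPR}.

\subparagraph{Results.}
We give two independent proofs:
\begin{itemize}
\item In Section~\ref{sec:algorithm}, a $\frac74$-approximation for \rai. Since $\frac74<2-\frac1{24}$, this contains the main theorem of~\cite{MPR}.
\item In Section~\ref{sec:complexity}, a short derivation of the $\frac32$-inapproximability of \lrs{3}.
\end{itemize}
The first is our main contribution.
The algorithm of~\cite{MPR} rounds a strengthened assignment LP in three phases, for huge, large, and small jobs.
To fit the large jobs between the huge ones, it builds regions of machines and repairs their borders.
A final case analysis shows that the accumulated rounding errors leave room for the small jobs.

We keep the three job classes, with a different threshold.
We also keep the idea of bounding the number of huge jobs in every interval, which~\cite{MPR} traces back to~\cite{Schwarz,WS}.
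What is new is the bound itself.
It accounts for large and small jobs together, so that \emph{any} placement of the huge jobs that obeys it can be completed to a good schedule.
As a result, the assignment LP, the regions, the separate phase for large jobs, and the error analysis all disappear.
The only facts we use without proof are Hall's marriage theorem, the max-flow min-cut theorem, and the textbook algorithms for matchings, flows, and difference constraints.

The second proof is not elementary in the same sense: it trades the sorting gadgets of~\cite{MPR} for two classical theorems about planar graphs.

\subparagraph{Related Work.}
For arbitrary eligible sets, Svensson~\cite{Svensson} showed that the optimal value can be estimated within a factor below $2$, and Jansen and Rohwedder~\cite{JR} gave an $(\frac{11}6+\varepsilon)$-approximation in quasi-polynomial time.
Ebenlendr, Kr\v{c}\'al, and Sgall~\cite{EKS} achieved $\frac74$ for graph balancing, where $|\machs(j)|\le 2$.
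Placing big jobs so that the remaining ones satisfy a Hall-type condition is also the strategy of Chakrabarty, Khanna, and Li~\cite{CKL} for two job sizes.
It is a standard observation that, under interval restrictions, Hall's condition only has to be checked on intervals; see, e.g.,~\cite{KKRS}.

\section{Approximation Algorithm for Interval Restrictions}\label{sec:algorithm}

\begin{theorem}\label{thm:main}
\rai{} has a polynomial time $\frac74$-approximation algorithm.
\end{theorem}

The idea is as follows.
Suppose that the target makespan is $4$, and divide each machine into a lower part of size $1$ and an upper part of size $3$.
The lower part is always available, but only to small jobs.
The upper part is open to small and large jobs alike, but is lost if the machine is reserved for a huge job.
Whether the small and large jobs fit fractionally then depends only on the \emph{number} of reserved machines in each interval, and such counting constraints can be solved exactly.

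\subparagraph{Preliminaries.}
We may assume that the input sizes are positive integers.
By binary search, it suffices to give a procedure that, for an integer $T\ge\max_j p_j$, either finds a schedule with makespan at most $\frac74T$ or correctly reports that the optimum exceeds $T$.
Rescale the sizes so that $T=4$, and define the \emph{small}, \emph{large}, and \emph{huge} jobs by
\[
\smalljobs=\{j: p_j\le 2\},\qquad
\largejobs=\{j: 2<p_j\le 3\},\qquad
\hugejobs=\{j: 3<p_j\le 4\}.
\]
For a set $K$ of jobs and an interval $I$ of machines, we write
\[
p(K)=\sum_{j\in K}p_j,\qquad
\machs(K)=\bigcup_{j\in K}\machs(j),\qquad
K(I)=\{j\in K:\machs(j)\subseteq I\}.
\]

We need the flow version of the rounding behind the classical $2$-approximation~\cite{LST}, and include its proof.
Suppose that each job $j$ of a set $J$ has a possibly empty set $\Gamma(j)$ of \emph{permitted} machines, and that each machine $i$ has a capacity $c_i\ge0$.
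With $\Gamma(K)=\bigcup_{j\in K}\Gamma(j)$, the \emph{deficiency} is
\[
\Delta=\max_{K\subseteq J}\Big(p(K)-\sum_{i\in\Gamma(K)}c_i\Big).
\]
The choice $K=\emptyset$ shows $\Delta\ge0$.

\begin{lemma}\label{lem:flow}
The deficiency can be computed in polynomial time.
If it is zero, then $J$ can be assigned to permitted machines in polynomial time so that each machine $i$ gets load at most $c_i$ plus at most one further job.
\end{lemma}
\begin{proof}
Join a source to each job $j$ with capacity $p_j$, each job to its permitted machines with infinite capacity, and each machine $i$ to a sink with capacity $c_i$.
The cheapest cut whose source side contains exactly the jobs $K$ has capacity $p(J\setminus K)+\sum_{i\in\Gamma(K)}c_i$.
So a maximum flow has value $p(J)-\Delta$.

If $\Delta=0$, this flow distributes every job completely.
While the job--machine edges with positive flow contain a cycle, alternately raise and lower the flow along it until an edge drops to zero.
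Root each tree of the resulting forest at a machine.
Assign each job that is a leaf to its parent, which already carries all of it, and each other job to one of its children.
The only job of the second kind that a machine can get is its parent.
\end{proof}

\subparagraph{Reserving Machines for Huge Jobs.}
The load that an interval $I$ has to accommodate in its upper parts is
\[
d(I)=\max_{K\subseteq\smalljobs(I)\cup\largejobs(I)}\big(p(K)-|\machs(K\cap\smalljobs)|\big).
\]
This is a deficiency: take unit capacities, $\Gamma(j)=\machs(j)$ for small jobs, and $\Gamma(j)=\emptyset$ for large jobs.
Hence $d(I)$ is nonnegative and computable in polynomial time.
Call a set $X\subseteq\machs$ a \emph{reservation} if
\begin{equation}\label{eq:reservation}
|\hugejobs(I)|\le|I\cap X|
\quad\text{and}\quad
d(I)\le 3\,|I\setminus X|
\qquad\text{for every interval } I.
\end{equation}

\begin{lemma}\label{lem:exists}
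If some schedule has makespan at most $4$, then a reservation exists.
\end{lemma}
\begin{proof}
Let $X$ be the set of machines that hold a huge job in this schedule.
No machine holds two, which gives the first inequality in~\eqref{eq:reservation}.
For the second, let $K\subseteq\smalljobs(I)\cup\largejobs(I)$.
We claim that the load that $K$ puts on a machine $i$ is at most
\[
\mathbf 1[\,i\in\machs(K\cap\smalljobs)\,]+3\cdot\mathbf 1[\,i\notin X\,].
\]
If $i$ holds a small job of $K$, then the first term is $1$, and the load is at most $1$ for $i\in X$ and at most $4$ for $i\notin X$.
Otherwise, all jobs of $K$ on $i$ are large.
Then there is none for $i\in X$, and there is at most one, of size at most $3$, for $i\notin X$.
Summing the claim over $i\in I$ gives $p(K)\le|\machs(K\cap\smalljobs)|+3|I\setminus X|$.
\end{proof}

\begin{lemma}\label{lem:find}
In polynomial time, one can find a reservation or determine that there is none.
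\end{lemma}
\begin{proof}
In terms of the integers $z_i=|X\cap\{1,\dots,i\}|$ for $0\le i\le m$, condition~\eqref{eq:reservation} reads
\[
|\hugejobs(I)|\;\le\; z_r-z_{\ell-1}\;\le\;|I|-\lceil d(I)/3\rceil
\qquad\text{for every interval } I=\{\ell,\dots,r\}.
\]
Conversely, the constraints with $\ell=r$ force $z_i-z_{i-1}\in\{0,1\}$ in any integral solution, so $\{i: z_i>z_{i-1}\}$ is a reservation.
These are difference constraints with integral bounds.
The Bellman--Ford algorithm therefore finds an integral solution or detects infeasibility~\cite[Section~24.4]{CLRS}.
\end{proof}

\subparagraph{Placement of the Jobs.}
We now put the huge jobs on reserved machines, the large jobs on unreserved machines, and the small jobs on both.

\begin{lemma}\label{lem:place}
Given a reservation $X$, a schedule with makespan at most $7$ can be found in polynomial time.
\end{lemma}
\begin{proof}
For any set $K$ of jobs, split $\machs(K)$ into its maximal intervals $I_1,\dots,I_t$.
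Since eligible sets are intervals, $K$ is the disjoint union of $K(I_1),\dots,K(I_t)$.

If $K\subseteq\hugejobs$, summing the first inequality of~\eqref{eq:reservation} over these intervals gives $|K|\le|\machs(K)\cap X|$.
By Hall's theorem, we can match the huge jobs to distinct eligible machines in $X$.

If $K\subseteq\smalljobs\cup\largejobs$, the second inequality gives $p(K(I_s))\le|\machs(K(I_s)\cap\smalljobs)|+3|I_s\setminus X|$ for each~$s$.
The sets $\machs(K(I_s)\cap\smalljobs)\subseteq I_s$ are disjoint, so summing yields
\[
p(K)\;\le\;|\machs(K\cap\smalljobs)|+3\,|\machs(K)\setminus X|
\;\le\;|\machs(K\cap\smalljobs)\cap X|+4\,|\machs(K)\setminus X|.
\]
Set $c_i=1$ for $i\in X$ and $c_i=4$ for $i\notin X$.
Let $\Gamma(j)=\machs(j)$ for small jobs and $\Gamma(j)=\machs(j)\setminus X$ for large jobs.
The right-hand side above is then exactly $\sum_{i\in\Gamma(K)}c_i$.
Thus the deficiency is zero, and Lemma~\ref{lem:flow} assigns $\smalljobs\cup\largejobs$.

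A machine in $X$ gets at most one huge job, load at most $1$, and at most one further job, which is small.
Its total is at most $4+1+2=7$.
Any other machine gets load at most $4$ and at most one further job, which is small or large.
Its total is at most $4+3=7$.
\end{proof}

The procedure for a given $T$ looks for a reservation using Lemma~\ref{lem:find}.
If there is none, then the optimum exceeds $T$ by Lemma~\ref{lem:exists}.
Otherwise, Lemma~\ref{lem:place} returns a schedule with makespan at most $\frac74T$.
This proves Theorem~\ref{thm:main}.

\section{Complexity Result for Rank Three}\label{sec:complexity}

Call a restricted assignment instance \emph{planar} if its machines are the vertices of a simple planar graph in which every $\machs(j)$ is an edge or a single vertex.
We observe that rank three suffices to simulate every planar instance.
Two classical results are used.
\begin{description}
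\item[Lichtenstein~\cite{Lichtenstein}.]
Satisfiability is NP-hard for CNF formulas with at most three literals per clause and a planar variable--clause incidence graph.
\item[Schnyder~\cite{Schnyder89,Schnyder90}.]
For a simple planar graph $(V,E)$, one can compute in polynomial time three bijections $\pi_1,\pi_2,\pi_3:V\to\{1,\dots,|V|\}$ with the following property.
If $e\subseteq V$ is an edge or a single vertex and $w\in V\setminus e$, then $\pi_k(w)>\max_{u\in e}\pi_k(u)$ for some $k$.
\end{description}
The latter is the vertex form of the statement that the incidence order of a planar graph has dimension at most three.

\subparagraph{Planar Reduction.}
Hardness of graph balancing on planar graphs is due to Asahiro, Miyano, and Ono~\cite{AMO}.
We verify the version we need, combining the usual implication cycle~\cite{Tovey} with the graph balancing reduction of~\cite{AJMOZ,EKS}.

\begin{lemma}\label{lem:planar}
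It is NP-hard to decide whether a planar instance with sizes in $\{1,2\}$ has a schedule with makespan at most $2$.
\end{lemma}
\begin{proof}
Take a planar formula, without loss of generality with no variable repeated in a clause.
Replace each variable with $t>3$ occurrences by copies $x_1,\dots,x_t$, one per occurrence in the cyclic order of a plane embedding, and add the clauses $\neg x_s\vee x_{s+1}$ with indices modulo $t$.
Then repeatedly delete variables that do not occur with both signs, together with their clauses.
The new formula is planar and equisatisfiable.
For each variable, one literal now occurs once and the other at most twice.

Create a machine for each literal and each clause.
For each variable $x$, add a job of size $2$ eligible on $\{x,\neg x\}$.
For each clause $C$, add three unit jobs: one eligible on $\{C,\lambda\}$ for each literal $\lambda\in C$, and $3-|C|$ eligible only on $C$.
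The underlying graph arises from the incidence graph by subdividing one edge per variable, so it is planar.

Given a satisfying assignment, put each job of size $2$ on the false literal.
Put each unit job on its literal if it has a true one, and on its clause otherwise.
All loads are at most $2$.
Conversely, given makespan at most $2$, declare the literals holding a job of size $2$ false.
One of the three unit jobs of each clause must lie on a literal of that clause, and this literal is true.
\end{proof}

\subparagraph{Speeds and Sizes.}
As in~\cite{BKTW,CYZ,MJ,MPR}, we encode orders by powers of an integer $N$.
Given a planar instance and its three bijections, fix a job $j$.
Let $u_k$ be the machine in $\machs(j)$ with the largest value of $\pi_k$, and let $a_k\in\{1,2,3\}$ be the number of indices $k'$ with $u_{k'}=u_k$.
Set $v_k(i)=N^{\pi_k(i)}$ and $s_k(j)=p_jN^{-\pi_k(u_k)}/a_k$, so that
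\begin{equation}\label{eq:times}
p_{ij}=p_j\sum_{k=1}^3\frac{N^{\pi_k(i)-\pi_k(u_k)}}{a_k}.
\end{equation}

\begin{lemma}\label{lem:rank}
If $i\in\machs(j)$, then $p_j\le p_{ij}\le(1+\frac1N)p_j$. Otherwise, $p_{ij}\ge\frac N3p_j$.
\end{lemma}
\begin{proof}
If $i\notin\machs(j)$, Schnyder's property makes one exponent in~\eqref{eq:times} at least $1$.
If $i\in\machs(j)$, then $i=u_k$ for some $k$.
This is clear for $\machs(j)=\{i\}$, and for $\machs(j)=\{i,i'\}$ it is the property applied to $e=\{i'\}$ and $w=i$.
The terms with $u_k=i$ sum to exactly $1$.
Any remaining terms have $u_k=i'$ and a negative exponent, so they sum to at most $1/N$.
\end{proof}

\begin{theorem}[\cite{MPR}]
Unless P$=$NP, \lrs{3} has no polynomial time $\alpha$-approximation for any constant $\alpha<\frac32$.
\end{theorem}
\begin{proof}
Choose a constant $N\ge9$ with $2\alpha(1+\frac1N)<3$, and apply the construction to the instances of Lemma~\ref{lem:planar}.
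All numbers have polynomial length.
By Lemma~\ref{lem:rank}, a yes-instance gets optimum at most $2(1+\frac1N)$.
In a no-instance, every schedule uses an ineligible machine or puts jobs of total original size at least $3$ on one machine, so the optimum is at least $3$.
An $\alpha$-approximation would distinguish the two cases.
\end{proof}

\section{Conclusion}

Unless P$=$NP, the best ratio achievable for \rai{} lies between $9/8$ and $7/4$.
Our two load bounds, $4+1+2$ and $4+3$, are equal, so moving the threshold for huge jobs does not improve the analysis.
It would be interesting to know whether a finer division of the machines into parts does.
The interval structure enters only in the passage from intervals to arbitrary job sets (Lemma~\ref{lem:place}) and in the search for a reservation (Lemma~\ref{lem:find}).
One may ask for which other families of eligible sets these two steps remain possible.

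\end{document}
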